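\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bK}{\mathbf{K}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

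\begin{document}
\title[Plus spaces for arbitrary index and level]{The plus space for Hilbert-Siegel Jacobi forms of arbitrary index and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichler and Zagier identified Jacobi forms of index one with Kohnen's plus space by adding up their theta components. Ibukiyama, Hiraga and Ikeda, and Su extended this to Siegel, Hilbert and Hilbert-Siegel modular forms, and Ibukiyama recently treated all levels over $\mathbb{Q}$. We consider an arbitrary lattice index, over any totally real field and for any degree, level, character and weight. We decompose the plus space into explicit spaces of Jacobi newforms, and describe the kernel and the image of the Eichler-Zagier map. We then determine all indices for which this map is surjective in every weight, and all those for which it is bijective in every weight.
\end{abstract}
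\maketitle

\section*{Notations}
We write $\mathbf{e}(x)=e^{2\pi\sqrt{-1}x}$. Let $F$ be a number field or a finite extension of $\mathbb{Q}_p$, with ring of integers $\fo$. The quotient of the group $\Sym_m(F)$ of symmetric matrices by the half-integral ones is denoted by $\cQ_m$.

A \emph{quadratic module} is a finite $\fo$-module $D$ with a quadratic form $Q:D\to F/\fo$ such that $(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate. Its isometry group is $O(D)$, and $D(-1)$ is $D$ with the form $-Q$. A \emph{lattice} $L$ is always a non-degenerate quadratic $\fo$-lattice with $Q(L)\subset\fo$. Its dual is $L^\#$ and its discriminant module is $D_L=L^\#/L$. For a row $x=(x_1,\dots,x_m)$ of vectors, $Q(x)$ is the matrix with diagonal entries $Q(x_i)$ and other entries $(x_i,x_j)/2$. For $x\in D^m$ it lies in $\cQ_m$.

A submodule $I\subset D$ is \emph{isotropic} if $Q(I)=0$, and \emph{anisotropic} if $Q$ has no non-trivial zero on it. A \emph{reduction} of $D$ is a map $\pi:I^\perp\to B$, with $I$ isotropic, which induces an isometry $I^\perp/I\cong B$. If there is one, we write $B\leq D$ and also call $B$ a reduction. We call $B$ a \emph{subquotient} of $D$ if some submodule of $D$ has a linear map onto $B$ preserving $Q$. Equivalently, some orthogonal sum $B\oplus B_1$ is a reduction of $D$.

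\section{Introduction}
We first define the two spaces to be compared. Let $F$ be a totally real field of degree $n\geq1$ with different $\fd$, and let $\mathfrak{h}_m$ be the Siegel upper half-space of degree $m\geq1$. The sum over the $n$ real places is written $\Tr$. For ideals $\mathfrak{b},\mathfrak{c}$ with $\mathfrak{bc}\subset\fo$, put
\[
\Gamma[\mathfrak{b},\mathfrak{c}]=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in Sp_m(F)\,\bigg|\,a,d\in M_m(\fo),\ b\in M_m(\mathfrak{b}),\ c\in M_m(\mathfrak{c})\right\}.
\]
We fix a non-zero ideal $\fn\subset\fo$, a character $\xi$ of $(\fo/\fn)^\times$, and a totally positive definite lattice $L$ of rank $r$. Put $D=D_L$, and let $\fl$ be the annihilator of $Q(D)$. A \emph{weight} is an irreducible rational representation $(\kappa,W_\kappa)$ of $GL_m(\mathbb{C})^n$. The product of the $n$ determinants is denoted by $\det$.

\begin{definition}
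The space $J_\kappa(L)$ of Jacobi forms consists of the holomorphic functions $G:\mathfrak{h}_m^n\times(L\otimes_\mathbb{Z}\mathbb{C})^m\to W_\kappa$ such that
\begin{align*}
G(z,w+xz+y)&=\mathbf{e}\big(-\Tr(\tr(Q(x)z)+\textstyle\sum_i(x_i,w_i))\big)G(z,w),\\
G(\gamma z,w(cz+d)^{-1})&=\xi(\det d)\,\mathbf{e}\big(\Tr\,\tr(Q(w)(cz+d)^{-1}c)\big)\kappa(cz+d)G(z,w)
\end{align*}
for $x\in L^m$, $y\in(\fd^{-1}L)^m$ and $\gamma\in\Gamma[\fd^{-1},\fn\fd]$.
\end{definition}

Here and below, holomorphy at the cusps is also required if $m=n=1$. A Jacobi form has a unique theta expansion $G=\sum_{\lambda\in D^m}G_\lambda(z)\theta_\lambda(z,w)$, where
\[
\theta_\lambda(z,w)=\sum_{x\in\lambda+L^m}\mathbf{e}\big(\Tr(\tr(Q(x)z)+\textstyle\sum_i(x_i,w_i))\big).
\]
The \emph{Eichler-Zagier map} is
\[
\cZ G=\sum_{\lambda\in D^m}G_\lambda .
\]
We put $\vartheta(z)=\sum_\lambda\theta_\lambda(z,0)$.

\begin{definition}
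Let $M_\kappa(L)$ be the space of holomorphic functions $h=\sum_Tc(T)\mathbf{e}(\Tr\,\tr(Tz))$ from $\mathfrak{h}_m^n$ to $W_\kappa$ such that
\[
h(\gamma z)\vartheta(\gamma z)=\xi(\det d)\kappa(cz+d)h(z)\vartheta(z)\qquad(\gamma\in\Gamma[\fl\fd^{-1},\fn\fd]).
\]
The plus space $M_\kappa^+(L)$ consists of those $h$ for which $c(T)=0$ unless the class of $-T$ in $\cQ_m$ belongs to $Q(D^m)$.
\end{definition}

These are modular forms of weight $\kappa\otimes\det^{-r/2}$. \emph{Index one} means $L=\fo$ and $Q(x)=x^2$. In that case, for $\fn=\fo$ and scalar weights, the substitution $z\mapsto4z$ gives the plus spaces of Kohnen \cite{Ko}, Ibukiyama \cite{Ib1}, Hiraga and Ikeda \cite{HI}, and Su \cite{Su}.

In Section \ref{sec:idem} we construct local idempotents from matrix coefficients of Weil representations. Their product is a Hecke operator $E^+$. For index one and $\fn=\fo$, it is the operator $E^K$ of \cite{HI,Su}, up to the same substitution. Our first result extends the first main theorem of \cite{Su}.

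\begin{theorem}\label{thm1}
The operator $E^+$ is a projection of $M_\kappa(L)$ onto $M_\kappa^+(L)$.
\end{theorem}

For a general index, $\cZ$ is neither injective nor surjective. To describe it we need some local invariants. Let $\fp$ be a prime with residue field $\FF$ and uniformizer $\varpi$. The hyperbolic plane and the anisotropic plane over $\FF$, with their forms divided by $\varpi$, are quadratic modules $H=H_\fp$ and $A=A_\fp$. For a quadratic module $B$ over $\fo_\fp$, put
\[
B^0=\{y\in B\mid\varpi y=0,\ \varpi Q(y)=0\},\qquad\nu(B)=\dim_\FF B^0,
\]
and let $\iota(B)$ be the largest dimension of an isotropic subspace of $B^0$.

\begin{definition}\label{defB}
The set $\cB(D_\fp)$ consists of the isometry classes of the modules
\begin{enumerate}
\item[(a)] $B$, where $B\leq D_\fp$ and $\iota(B)\leq m$;
\item[(b)] $B_1\oplus A\oplus H^{m-\nu(B_1)}$, where $B_1\oplus A\leq D_\fp$ and $\nu(B_1)\leq m$.
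\end{enumerate}
The set $\cB$ consists of the classes of $B=\bigoplus_\fp B_\fp$ with $B_\fp\in\cB(D_\fp)$ for $\fp\nmid\fn$ and $B_\fp=D_\fp$ for $\fp\mid\fn$.
\end{definition}

Call a Jacobi form \emph{special} if, for each $\fp\mid\fn$, the component $G_\lambda$ depends on $\lambda_\fp$ only through $Q(\lambda_\fp)$. This is no condition when $\fn$ is prime to $\fl$. We shall see that each $B\in\cB$ is the discriminant module of a totally positive lattice $L_B$ of rank $r+8m$. Let $J_\kappa^{\new}(B)$ be the space of special forms $G\in J_{\kappa\otimes\det^{4m}}(L_B)$ such that
\[
G_{\alpha\lambda}=G_\lambda\quad(\alpha\in O(B)),\qquad
\sum_{\mu\in I^m}G_{\lambda+\mu}=0\quad(\lambda\in(I^\perp)^m),
\]
where $I$ runs over the non-zero isotropic submodules of the $B_\fp$ with $\fp\nmid\fn$.

A lattice $L_1\supset L$ of finite index gives an inclusion $J_\kappa(L_1)\subset J_\kappa(L)$. For two such lattices, an isometry $\alpha:D_{L_1}\to D_{L_2}$ gives a map $W_\alpha:J_\kappa(L_1)\to J_\kappa(L_2)$, which sends $\sum G_\mu\theta_\mu$ to $\sum G_\mu\theta_{\alpha\mu}$. Our main result is the following.

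\begin{theorem}\label{thm2}
\begin{enumerate}
\item The map $\cZ$ is injective on $J^{\new}_\kappa(B)$ for each $B\in\cB$, and
\[
M_\kappa^+(L)=\bigoplus_{B\in\cB}\cZ\big(J_\kappa^{\new}(B)\big).
\]
\item The image $\cZ(J_\kappa(L))$ is the sum of the terms with $B\leq D$. It is already the image of the special forms.
\item The kernel of $\cZ$ on the special forms of $J_\kappa(L)$ is spanned by the forms $G-W_\alpha G$, where $G\in J_\kappa(L_1)$ is special and $L_1,L_2$ agree with $L$ at the primes dividing $\fn$.
\end{enumerate}
\end{theorem}

This allows us to say exactly how far the classical isomorphism extends.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item The map $\cZ:J_\kappa(L)\to M_\kappa^+(L)$ is surjective for all $\kappa$ if and only if, for every $\fp\nmid\fn$,
\begin{equation}\label{star}
A_\fp\text{ is not a subquotient of }D,\quad\text{or}\quad H_\fp^m\text{ is a subquotient of }D.
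\end{equation}
If this fails and $\kappa(-1)=\xi(-1)^m$, then $\cZ$ is not surjective in weight $\kappa\otimes\det^{2j}$ for any large $j$.
\item It is bijective for all $\kappa$ if and only if every non-zero $D_\fp$ has $\fp\mid2$ and is isometric to
\begin{equation}\label{list}
\Big(\fo_\fp/2\fo_\fp,\ \frac{ux^2}{4}\Big)\quad(u\in\fo_\fp^\times)
\qquad\text{or}\qquad
\Big(\FF^2,\ \frac{x^2}{\varpi^2}+\frac{xy}{\varpi}\Big),
\end{equation}
the second module being allowed only for $\fp\nmid\fn$.
\end{enumerate}
\end{theorem}

Note that $M_\kappa(L)=0$ if $\kappa(-1)\neq\xi(-1)^m$.

\begin{corollary}\label{cor}
Suppose that $D$ is a cyclic $\fo$-module, as it is for every index of rank one. Then $\cZ$ maps the special $O(D)$-invariant forms of $J_\kappa(L)$ isomorphically onto $M^+_\kappa(L)$.
\end{corollary}

All these statements also hold for cusp forms. Condition \eqref{star} does depend on the degree. For $F=\mathbb{Q}$, $\fp=(2)$ and the sum of $r$ squares, it holds for all $m$ if $r\leq2$, for no $m$ if $r=3,4$, and only for $m=1$ if $r=5$.

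For index one and $\fn=\fo$, the bijectivity of $\cZ$ in scalar weights is due to Eichler and Zagier \cite{EZ} for $m=n=1$, to Ibukiyama \cite{Ib1} for $n=1$, to Hiraga and Ikeda \cite{HI} for $m=1$, and to Su \cite{Su} in general. Ibukiyama \cite{Ib2} has proved it for index one over $\mathbb{Q}$ with any level, character and weight. He also treats skew-holomorphic forms and Hecke equivariance, which we do not discuss. Theorem \ref{thm3}(2) contains the holomorphic bijections just mentioned. It also covers the plus spaces of weight $k+1/2$ with $k$ even and $mn$ odd, which are excluded from the isomorphism in \cite{Su}: they belong to $L=E_7\otimes\fo$.

Other indices have been studied for $m=n=1$. See \cite[\S5]{EZ} for scalar index, Bruinier and Bundschuh \cite{BB} and Zhang \cite{Zh} for prime and fundamental discriminants, and Scheithauer \cite{Sch} for square-free $\fl$. For maximal lattices, Yamana \cite{Ya} describes the image on cusp forms by plus conditions together with trace conditions. The trace conditions occur at the primes where \eqref{star} fails. Boylan \cite{Bo} decomposed the Weil representations of cyclic modules for $m=1$ and any $F$.

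The proofs in \cite{Ib1,Su} use the fact that, for index one, $Q(\lambda)$ determines $\lambda$. In its place we use a classification of the irreducible representations of the metaplectic cover of $Sp_m(\fo_\fp)$ that contain a suitable eigenvector for the Siegel parabolic subgroup. The argument is the same at all primes, including the dyadic ones.

Sections \ref{sec:mod} and \ref{sec:weil} deal with quadratic modules and their Weil representations. The classification is proved in Section \ref{sec:key} and applied to the local plus condition in Section \ref{sec:idem}. We pass to automorphic forms in Section \ref{sec:aut}, and prove the theorems in Sections \ref{sec:plus} and \ref{sec:jac}.

\section{Quadratic modules}\label{sec:mod}
In Sections \ref{sec:mod}--\ref{sec:idem}, $F$ is any finite extension of $\mathbb{Q}_p$. We put $q=|\FF|$ and fix an additive character $\psi$ which is trivial on $\fo$ but not on $\fp^{-1}$. The pairing $\psi(\tr(Tb))$ identifies $\cQ_m$ with the dual of $\Sym_m(\fo)$. We have
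\begin{equation}\label{gauss}
\sum_{y\in H}\psi(Q(y))=q,\qquad\sum_{y\in A}\psi(Q(y))=-q,\qquad A\oplus A\cong H^2.
\end{equation}

We recall some standard facts. A \emph{Lagrangian} is an isotropic submodule $\Lambda$ with $\Lambda=\Lambda^\perp$. If one exists, then every isotropic $I$ lies in one, namely $I+(\Lambda\cap I^\perp)$. Write $D\sim D_1$ if $D\oplus D_1(-1)$ has a Lagrangian $\Lambda$. This is Witt equivalence. With $I=\Lambda\cap D$ and $I_1=\Lambda\cap D_1$, the projections of $\Lambda$ are $I^\perp$ and $I_1^\perp$, and $\Lambda$ induces an isometry $I^\perp/I\cong I_1^\perp/I_1$. Thus $D\sim D_1$ if and only if $D$ and $D_1$ have a common reduction.

For a tuple $x\in D^j$, let $x^\perp$ be the orthogonal complement of its entries. We call $x$ \emph{primitive} if $x^\perp$ is anisotropic. It suffices that $x^\perp\cap D^0$ be anisotropic, since a non-zero isotropic vector has a non-zero multiple in $D^0$. By duality, every subspace of $D^0$ of codimension at most $j$ has the form $x^\perp\cap D^0$.

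\begin{lemma}\label{witt}
Let $D\sim B$, $x\in D^j$, $y\in B^j$ and $Q(x)=Q(y)$. If $y$ is primitive, then $B\leq D$.
\end{lemma}
\begin{proof}
The vectors $x_i\oplus y_i$ span an isotropic submodule of $D\oplus B(-1)$. Enlarge it to a Lagrangian $\Lambda$. Then $\Lambda\cap B$ is an isotropic submodule of $y^\perp$, so it is zero.
\end{proof}

\begin{lemma}\label{cancel}
If $D\oplus H\cong B\oplus H$, then $D\cong B$.
\end{lemma}
\begin{proof}
For $b\in\Sym_j(\fo)$, the sum $\sum_{x\in D^j}\psi(\tr(Q(x)b))$ is multiplicative in $D$. For $H$ it equals $q^{2j-\mathrm{rank}(b\bmod\fp)}\neq0$. So these sums agree for $D$ and $B$, and $Q(D^j)=Q(B^j)$ by Fourier inversion. Apply Lemma \ref{witt} to a generating tuple of $B$, and use $|B|=|D|$.
\end{proof}

Let $D^{00}$ be the space of isotropic vectors of $D^0$ which are orthogonal to $D^0$. Any other isotropic vector of $D^0$ lies in a copy of $H$, and this copy splits off from $D$. Hence $D\cong C\oplus H^j$ with $C^0/C^{00}$ anisotropic. We call $C$ the \emph{core} of $D$. It is unique up to isometry by Lemma \ref{cancel}. Put $a=\dim C^{00}$ and $t=\dim C^0/C^{00}$. The theory of quadratic spaces over $\FF$ gives $t\leq2$ and
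\begin{equation}\label{inv}
\nu(C\oplus H^j)=a+t+2j,\qquad\iota(C\oplus H^j)=a+j.
\end{equation}
Let $C'$ be the core of $C\oplus A$. Ternary forms over $\FF$ are isotropic and $A\oplus A\cong H^2$. So $C'$ has the invariants $a$ and $2-t$, and
\begin{equation}\label{twin}
C\oplus A\cong C'\oplus H^t,\qquad C'\oplus A\cong C\oplus H^{2-t}.
\end{equation}
We call $x\in D^m$ \emph{regular} if $x^\perp\cap D^{00}=0$.

\begin{lemma}\label{core}
If $D\sim B$ and $Q(x)=Q(y)$ for regular tuples $x\in D^m$, $y\in B^m$, then $D$ and $B$ have the same core.
\end{lemma}
\begin{proof}
If $x$ is not primitive, take an isotropic $u\neq0$ in $x^\perp\cap D^0$. As $u\notin D^{00}$, we have $D=D_1\oplus H$ with $u\in H$. The $H$-components of the entries of $x$ are multiples of $u$, and $D_1^{00}=D^{00}$. So the projection of $x$ to $D_1^m$ is regular and has the same value of $Q$. Repeating this, we may assume that $x$ and $y$ are primitive. Then $D\cong B$ by Lemma \ref{witt}.
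\end{proof}

The next two lemmas will give the conditions in Theorem \ref{thm3}.

\begin{lemma}\label{exchange}
All members of $\cB(D)$ are reductions of $D$ if and only if \eqref{star} holds.
\end{lemma}
\begin{proof}
Suppose that all members are reductions and that $B\oplus A\leq D$ for some $B$. After reducing $B$, we may assume it anisotropic. Then $B$ is a core with $\nu(B)=t$, and $B\oplus A\cong B'\oplus H^t$. If $t>m$, this shows that $H^m$ is a subquotient of $D$. If $t\leq m$, then $B'\oplus H^m\cong B\oplus A\oplus H^{m-t}\leq D$, with the same conclusion.

Conversely, if $A$ is not a subquotient, there are no members of type (b). So assume that $H^m$ is a subquotient, that $B\oplus A\leq D$, and that $\nu=\nu(B)\leq m$. Choose $y\in B^\nu$ with $y^\perp\cap B^0=0$, and lift it to $x\in D^\nu$. Let $(X,Q_0)$ be the split unimodular lattice of rank $2m$. Lifting a basis of $H^m$ gives a linear map $f:X\to D$ with $Q\circ f=Q_0/\varpi$. The $\nu$ linear forms $(f(\cdot),x_i)$ lift to linear forms $X\to F$.

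A linear form on a split unimodular lattice of rank $2j>0$ vanishes on a split unimodular sublattice of rank $2j-2$. Indeed, it is a multiple of $(\cdot,u)$ with $u$ not divisible by $\varpi$. Some isotropic basis vector $u'$ has $(u',u)\in\fo^\times$. The complement of the unimodular plane $\fo u+\fo u'$ is isometric to $u'^\perp/\fo u'$, which is split.

Applying this $\nu$ times, we find a tuple $x'$ in $D$, orthogonal to $x$, such that $Q(x')=Q(y')$ for a basis $y'$ of $H^{m-\nu}$. The concatenation of $y$ and $y'$ is primitive in $B_2=B\oplus A\oplus H^{m-\nu}$, because its complement meets $B_2^0$ in $A$. Lemma \ref{witt} gives $B_2\leq D$.
\end{proof}

For $x\in D$ and $y\in D^0$, let $\langle x,y\rangle\in\FF$ be defined by $(x,y)=\langle x,y\rangle/\varpi$. If $y,y'$ span an isotropic subspace of $D^0$, the Eichler transformation
\begin{equation}\label{eichler}
x\mapsto x+\langle x,y\rangle y'-\langle x,y'\rangle y
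\end{equation}
lies in $O(D)$. It is non-trivial if $y,y'$ are independent. If $y\in D^0$ and $Q(y)=c/\varpi\neq0$, the reflection $x\mapsto x-c^{-1}\langle x,y\rangle y$ is a non-trivial isometry.

Put $e=\mathrm{ord}(2)$. A non-zero cyclic quadratic module has the form
\begin{equation}\label{cyclic}
\big(\fo/\fp^l,\ ux^2/(2\varpi^l)\big),\qquad u\in\fo^\times,\quad l\geq\max(1,e),
\end{equation}
where $l\geq e$ is forced by $Q(\varpi^l)=0$. Its only isometries are $\pm1$. Indeed, an isometry $\alpha$ satisfies $(\alpha-1)(\alpha+1)\in\fp^{l+e}$, and one of the two factors has order at most $e$.

\begin{lemma}\label{rigid}
Let $D=D_L\neq0$. Then $O(B)=1$ for all $B\leq D$ if and only if $p=2$ and $D$ is one of the modules \eqref{list}. The form $Q$ is injective on the first of these, and not on the second.
\end{lemma}
\begin{proof}
Since $x^2\equiv y^2\bmod4$ implies $x\equiv y\bmod2$, the form is injective on the first module. So that module is anisotropic and has no non-trivial isometry. In the second module the isotropic vectors form the line $x=0$, so its only proper reduction is $0$. Also $(1,0)$ is the only vector with $Q=\varpi^{-2}$. An isometry fixes this vector and preserves the isotropic line, so it is trivial.

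Conversely, suppose $O(B)=1$ for all $B\leq D$. Then $2D=0$, so $p=2$. By the isometries above, each $B^0$ is isotropic of dimension at most $1$. On the $\fp$-torsion of $B$, the form $Q$ induces an additive map to $\fp^{-2}/\fp^{-1}$ with kernel $B^0$. Thus $B$ is generated by $\nu(B)+1\leq2$ elements. If $D$ is cyclic, then $l=e$ in \eqref{cyclic}, and we get the first module.

Otherwise $D\cong\fo/\fp^l\times\fo/\fp^{l'}$ with $e\geq l\geq l'\geq1$. If $l>l'$, the first factor is non-degenerate, and its complement contradicts \eqref{cyclic}. So $l=l'$. Every reduction is $D_{L_1}$ for some $L_1\supset L$. Its minimal number of generators is the corank of the alternating bilinear form on $L_1/\fp L_1$, so the parity of this number does not depend on $L_1$. Hence a non-zero reduction needs two generators, and so has $B^0\neq0$ and is not anisotropic. Therefore $D$ has a Lagrangian, which is cyclic because $\nu(D)=1$. In a suitable basis,
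\[
Q(x,y)=ux^2/\varpi^{2l}+xy/\varpi^l,\qquad u\in\fo.
\]
If $l\geq2$, then $\alpha=1+\varpi^{l-1}$ satisfies $\alpha^2-1\in\fp^l$, and
\[
(x,y)\mapsto\big(\alpha x,\ \alpha^{-1}(y-u(\alpha^2-1)\varpi^{-l}x)\big)
\]
is a non-trivial isometry. So $l=1$, and $u$ is a unit since $\nu(D)=1$. As $u$ is a square modulo $\fp$, a change of basis gives $u=1$.
\end{proof}

\section{Weil representations}\label{sec:weil}
Let $K=Sp_m(\fo)$, and let $P\subset K$ be the parabolic subgroup defined by $b=0$. A tilde denotes the inverse image in the metaplectic group. Let $\bu(b)$ be the canonical lift of $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and let $\mathbf{w}$ be a lift of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. All representations are smooth, hence semisimple.

For $D=D_L$, the Weil representation \cite{We} on the Schwartz space of $(L\otimes F)^m$ restricts to a unitary representation $\Omega_D$ of $\widetilde K$ on the functions on $D^m$, with the counting measure. We have
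\[
\bu(b)f(x)=\psi(\tr(Q(x)b))f(x).
\]
Up to scalars, $g\in GL_m(\fo)$ acts by $f(x)\mapsto f(xg)$ and $\mathbf{w}$ acts by the Fourier transform. The action commutes with $O(D)$.

The representation depends only on $D$ and on the parity of the rank of $L$. Indeed, two choices differ by a character of $K$ trivial on the $\bu(b)$, and the conjugates of these elements generate $K$. We have $\Omega_{D\oplus B}=\Omega_D\otimes\Omega_B$ and $\Omega_{D(-1)}=\overline{\Omega_D}$. A reduction $\pi:I^\perp\to B$ corresponds to an overlattice. So pull-back and extension by zero give an intertwining injection $\pi^*:\Omega_B\to\Omega_D$. Its adjoint $\pi_*$ is summation over the fibres.

Let $\Omega_D^{\new}$ be the orthogonal complement of the images of all $\pi^*$ with $I\neq0$. Vectors in the sum of these images are called \emph{old}. This is the usual notion of old and new vectors; see for example \cite{Bo,Mu}. By induction,
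\begin{equation}\label{oldnew}
\Omega_D=\sum_{\pi:I^\perp\to B}\pi^*\Omega_B^{\new}.
\end{equation}

The constant function $s_D=1$ is a multiple of $\mathbf{w}\delta_0$, where $\delta_x$ is the characteristic function of $x$. So $\widetilde P$ acts on it by a character $\chi_D$. Since $\pi_*s_D=|I|^ms_B$, this character depends only on the Witt class and the parity. Hyperbolic modules and $A$ will always be taken with even parity. We have $\chi_A=1$, because $A$ comes from $\varpi$ times the norm form of the unramified quadratic extension, whose quadratic character is trivial on $\fo^\times$.

Fix $D$ and a parity. Let $\cW$ and $\cW'$ be the sets of classes of discriminant modules of that parity which are Witt equivalent to $D$ and to $D\oplus A$, respectively. All of them have the same character $\chi$. A vector is called \emph{spherical} if $\widetilde P$ acts on it by $\chi$. An irreducible representation is called spherical if it has a non-zero spherical vector.

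\begin{lemma}\label{occur}
Every spherical irreducible representation $\tau$ of $\widetilde K$ occurs in $\Omega_B^{\new}$ for some $B\in\cW$.
\end{lemma}
\begin{proof}
We use Burnside's tensor power argument. Take a spherical $v\neq0$ in $\tau$, and $l\geq1$ such that $\bu(\Sym_m(\fp^l))$ fixes $v$ and $s_D$. Let $H_l=((\fo/\fp^l)^2,xy/\varpi^l)$. A partial Fourier transform turns $\Omega_{H_l}$ into the permutation representation on $(\fo/\fp^l)^{2m}$. It turns $s_{H_l}$ into a multiple of the characteristic function of $(\fo/\fp^l)^m\times0$. So the normalized matrix coefficient $\beta$ of $s_{H_l}$ has values in $[0,1]$, and equals $1$ exactly on the open subgroup $\bu(\Sym_m(\fp^l))\widetilde P$. Hence
\[
\lim_{j\to\infty}\int_{\widetilde K}(gs_D,s_D)\,\beta(g)^j\,\overline{(gv,v)}\,dg>0.
\]
By Schur orthogonality, $\tau$ occurs in $\Omega_{D\oplus H_l^j}$ for some $j$. Now use \eqref{oldnew}.
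\end{proof}

Let $\sigma_B$ be the space of $O(B)$-invariants in $\Omega_B^{\new}$. It contains the orthogonal projection $v_B$ of $s_B$ to $\Omega_B^{\new}$.

\begin{lemma}\label{newvector}
Let $B\in\cW$.
\begin{enumerate}
\item The spherical vectors of $\Omega_B^{\new}$ are the multiples of $v_B$.
\item If $\iota(B)\leq m$, then $v_B\neq0$. If $\iota(B)>m$, then $\sigma_B=0$.
\item We have $v_B(x)=1$ if $x$ is primitive, and $v_B(x)=0$ if $x$ is not regular.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $\mathbf{w}f$ is spherical if and only if $f$ transforms like $\delta_0$ under the opposite parabolic subgroup. This means that $f$ is $GL_m(\fo)$-invariant and supported on $Q(x)=0$. Two $m$-tuples generating the same submodule are conjugate under $GL_m(\fo)$. So a basis of the spherical vectors is given by the $\mathbf{w}1_{I^m}$, where $I$ is isotropic and generated by $m$ elements. Those with $I\neq0$ are old, which proves (1).

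By semisimplicity, an old spherical vector is a sum of images of spherical vectors of proper reductions. Hence it is a combination of the $\mathbf{w}1_{I^m}$ with $I\neq0$ isotropic. An isotropic $I$ is generated by $\dim(I\cap B^0)$ elements. So if $\iota(B)\leq m$, all these vectors belong to our basis. Then $s_B$ is not old, and $v_B\neq0$.

For a new vector $f$, an isotropic line $\ell\subset B^0$ and $x\in(\ell^\perp)^m$, we have
\begin{equation}\label{cosetsum}
\sum_{u\in\ell^m}f(x+u)=0.
\end{equation}
Suppose that $U\subset B^0$ is isotropic of dimension $m+1$, and let $f\in\sigma_B$ and $x\in B^m$. Let $U_0$ and $Y$ be the kernel and the image of the map $U\to\FF^m$, $y\mapsto(\langle x_i,y\rangle)_i$. Consider the function $u\mapsto f(x+u)$ on $U_0^m=U_0\otimes\FF^m$. By \eqref{eichler} with $y\in U$ and $y'\in U_0$, it factors through $U_0\otimes(\FF^m/Y)$. Since $\dim U_0>\dim\FF^m/Y$, every character of this group is trivial on $\ell^m$ for some line $\ell\subset U_0$. By \eqref{cosetsum}, all Fourier coefficients of our function vanish. Thus $f(x)=0$, and (2) is proved.

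Old vectors vanish at primitive tuples, which gives the first half of (3). For the second half put $f=\mathbf{w}^{-1}v_B$. The sum of $f$ over $I^m$ is zero for each isotropic $I\neq0$. Suppose that $f(x)\neq0$ for some $x\notin(B^0)^m$, and choose such an $x$ whose span $I$ is minimal. The difference of the sums over $I^m$ and $(I\cap B^0)^m$ is then a positive multiple of $f(x)$, a contradiction. So $f$ is supported on $(B^0)^m$, and $v_B$ is invariant under translation by $(B^{00})^m$. If $x$ is orthogonal to a line $\ell\subset B^{00}$, then \eqref{cosetsum} gives $v_B(x)=0$.
\end{proof}

For $\iota(B)\leq m$, let $\tau_B\subset\sigma_B$ be the representation generated by $v_B$. It is irreducible, since it is generated by a spherical vector and has only one spherical line.

Any vector $v$ in a representation is a finite sum $\sum_{T\in\cQ_m}v_T$ with $\bu(b)v_T=\psi(\tr(Tb))v_T$. We put $\Spec(v)=\{T\mid v_T\neq0\}$. Intertwining maps do not enlarge this set. For $f\in\Omega_B$, it is the image under $Q$ of the support of $f$.

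\section{A key lemma}\label{sec:key}
The second part of the following lemma is an analogue, for the compact group $\widetilde K$, of the conservation relation of Kudla and Rallis in the local theta correspondence; see \cite{KR,SZ}. Our proof does not use that theory.

\begin{lemma}\label{key}
\begin{enumerate}
\item The map $B\mapsto\tau_B$ is a bijection from $\{B\in\cW\mid\iota(B)\leq m\}$ onto the set of classes of spherical irreducible representations. The same holds for $\cW'$.
\item Let $C\in\cW$ be a core with $a=\dim C^{00}\leq m$. If $j,j'\geq0$ and $j+j'=m-a$, then
\[
\tau_{C\oplus H^j}\cong\tau_{C'\oplus H^{j'}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Surjectivity follows from Lemmas \ref{occur} and \ref{newvector}. For a core $C$, let $\cQ_C\subset\cQ_m$ be the set of values of $Q$ on regular tuples of modules with core $C$. By Lemma \ref{core}, these sets are disjoint for distinct cores in $\cW$. If $B$ has core $C$, then $\Spec(v_B)\subset\cQ_C$ by Lemma \ref{newvector}(3). Hence $\tau_B$ determines the core of $B$.

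Fix $C$, and put $N=m-a$ and $B_j=C\oplus H^j$. By \eqref{inv}, we have to distinguish the $\tau_{B_j}$ with $0\leq j\leq N$. Let $b_i$ be the diagonal matrix with $i$ ones followed by $m-i$ zeros. For a vector $v$ in a unitary representation, put
\[
\varphi[v](i)=(\bu(b_i)v,v)\qquad(0\leq i\leq N).
\]
Let $s^\circ_B$ be the characteristic function of the regular tuples in $B^m$. M\"obius inversion on the subspaces of $C^{00}$ gives
\[
s_C^\circ=\sum_{U\subset C^{00}}(-1)^{\dim U}q^{\binom{\dim U}{2}}\,1_{(U^\perp)^m}.
\]
In particular $s_C^\circ$ is spherical. The Gauss sum $g=\sum_{y\in C}\psi(Q(y))$ has absolute value $|C|^{1/2}$. It does not change if we sum only over $U^\perp$, since each coset of $U$ outside $U^\perp$ contributes zero. By the $q$-binomial theorem,
\[
\varphi[s_C^\circ](i)=g^i|C|^{m-i}\prod_{l=0}^{a-1}(1-q^{l+i-m})\neq0\qquad(0\leq i\leq N).
\]
Moreover $s^\circ_{B\oplus H}=s_B^\circ\otimes s_H$ and $s^\circ_{B\oplus A}=s_B^\circ\otimes s_A$. So \eqref{gauss} gives
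\begin{equation}\label{mult}
\varphi[s^\circ_{B\oplus H}](i)=q^{2m-i}\varphi[s_B^\circ](i),\qquad
\varphi[s^\circ_{B\oplus A}](i)=(-1)^iq^{2m-i}\varphi[s_B^\circ](i).
\end{equation}
By the Vandermonde determinant, the functions $\varphi[s^\circ_{B_j}]$ with $0\leq j\leq N$ are linearly independent.

Write $\Omega_{B_j}$ as an orthogonal sum of irreducible representations. Each non-zero component of $s^\circ_{B_j}$ is spherical. By \eqref{oldnew} it lies in a copy of some $\tau_B$ with $B\leq B_j$. Its spectrum is contained in $\cQ_C$, so $B=B_l$ with $l\leq j$. Therefore $\varphi[s^\circ_{B_j}]$ is a combination of the $\varphi[v_{B_l}]$ with $l\leq j$. By the independence just proved, this triangular system is invertible. So the $\varphi[v_{B_j}]$ are linearly independent, and
\[
\varphi[v_{B_j}](i)=p_j(q^{-i})\,\varphi[s_C^\circ](i)
\]
with a polynomial $p_j\neq0$ of degree at most $j$. Equivalent representations $\tau_B$ give functions $\varphi[v_B]$ which differ by a positive factor. This proves (1), and the proof applies equally to $\cW'$.

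By (1), $\tau_{B_j}\cong\tau_B$ for a unique $B\in\cW'$. A regular tuple stays regular when $A$ is added to the module, so $\cQ_C\subset\cQ_{C'}$. Hence $B=C'\oplus H^{j'}$, and $j\mapsto j'$ is a permutation of $\{0,\dots,N\}$. Let $p'_{j'}$ be the polynomial attached to $B$. By \eqref{twin} and \eqref{mult},
\[
p_j(q^{-i})=(-1)^ic_i\,p'_{j'}(q^{-i})\qquad\text{with }c_i>0.
\]
Put $f=p_j\overline{p'_{j'}}$, where the bar conjugates the coefficients. The numbers $(-1)^if(q^{-i})$ are non-negative and not all zero. Hence
\[
\sum_{i=0}^N\frac{f(q^{-i})}{\prod_{l\neq i}(q^{-i}-q^{-l})}>0.
\]
This divided difference vanishes for polynomials of degree less than $N$. So $j+j'\geq\deg f\geq N$. Since $\sum_j(j+j')=N(N+1)$, equality holds for every $j$.
\end{proof}

Let $R_D\subset\Omega_D$ be the representation generated by $s_D$. The next proof uses that the invariants of a module with a Lagrangian are spanned by characteristic functions of Lagrangians. This principle is due to Nebe, Rains and Sloane \cite{NRS}; see also Skoruppa \cite{Sk}. We deduce the case we need from Lemma \ref{key}.

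\begin{proposition}\label{RD}
\begin{enumerate}
\item If $B\in\cW$ and $\iota(B)\leq m$, then $\sigma_B=\tau_B$.
\item We have $R_D\cong\bigoplus\sigma_B$, where $B$ runs over the classes with $B\leq D$ and $\iota(B)\leq m$. The isomorphism can be chosen to send $s_D$ to $\sum v_B$.
\item $R_D$ is the common kernel of the maps $\pi_*-\pi'_*$, where $\pi,\pi'$ are reductions of $D$ with the same target.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{key} to the Witt class of $0$ with even parity, for which $\chi=1$ and $\tau_0$ is trivial. In this class, the trivial representation occurs only in the new part of the zero module. By \eqref{oldnew}, the invariants of $\Omega_{B\oplus B(-1)}$ are spanned by the $1_{\Lambda^m}$ with $\Lambda$ Lagrangian. So the operators with these kernel functions span the commutant of $\Omega_B$. If $\Lambda\cap B\neq0$, the operator has old image. Otherwise $\Lambda$ is the graph of an isometry. Hence $O(B)$ spans the commutant of $\Omega_B^{\new}$, and $\sigma_B$ is irreducible. This proves (1).

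Every constituent of $R_D$ is spherical. It has multiplicity one, because a homomorphism from $R_D$ is determined by the image of $s_D$. By \eqref{oldnew} it is one of the listed $\sigma_B$. Each of these occurs, since $\pi_*s_D=|I|^ms_B$. This proves (2).

Let $\mathcal{N}$ be the sum of the images of the maps $\pi^*-\pi'^*$. As $\pi_*s_D=\pi'_*s_D$, it is orthogonal to $R_D$. The map $\Omega_B^{\new}\to\Omega_D/\mathcal{N}$ induced by $\pi^*$ does not depend on $\pi$. In particular it factors through averaging over $O(B)$. By \eqref{oldnew}, Lemma \ref{newvector}(2) and part (2),
\[
\dim\Omega_D/\mathcal{N}\leq\sum_{B\leq D}\dim\sigma_B=\dim R_D.
\]
Hence $R_D=\mathcal{N}^\perp$, which is (3).
\end{proof}

\section{The idempotent $E^+$}\label{sec:idem}
Let $\fn\subset\fo$ be a non-zero ideal, and let $K_0\subset K$ be defined by $c\equiv0\bmod\fn$.

\begin{definition}
A vector $v$ in a representation $\cV$ of $\widetilde{K_0}$ is a plus vector if $\widetilde P\cap\widetilde{K_0}$ acts on it by $\chi$ and $\Spec(v)\subset Q(D^m)$. The space of plus vectors is $\cV^+$.
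\end{definition}

\begin{proposition}\label{levelone}
Let $\fn=\fo$. The members of $\cB(D)$ are exactly the $B\in\cW$ with $\iota(B)\leq m$ for which $v_B$ is a plus vector.
\end{proposition}
\begin{proof}
For $B=C\oplus H^j\in\cW$ with $\iota(B)\leq m$, put $B^\vee=C'\oplus H^{m-a-j}$. By Lemma \ref{key} and \eqref{inv},
\[
\Spec(v_B)=\Spec(v_{B^\vee}),\qquad\nu(B)+\nu(B^\vee)=2m+2.
\]
Every $B_1\in\cW'$ with $\nu(B_1)\leq m$ has the form $B^\vee$, and then \eqref{inv} and \eqref{twin} give
\begin{equation}\label{partner}
B\cong B_1\oplus A\oplus H^{m-\nu(B_1)}.
\end{equation}
If $B$ is of type (a), then $\Spec(v_B)\subset Q(B^m)\subset Q(D^m)$. If $B$ is of type (b), then $B_1\leq D\oplus A$ lies in $\cW'$. So $\iota(B)\leq m$, $B^\vee=B_1$, and $\Spec(v_B)\subset Q(B_1^m)\subset Q(D^m)$.

Conversely, let $v_B$ be a plus vector. Suppose first that $\nu(B)\leq m+1$. Then $B^0$ has an anisotropic subspace of codimension at most $m$. We take $0$ if $\nu(B)\leq m$, and otherwise an anisotropic line, which exists because $\iota(B)\leq m$. So there is a primitive $x\in B^m$. By Lemma \ref{newvector}(3), $Q(x)\in\Spec(v_B)\subset Q(D^m)$. Lemma \ref{witt} gives $B\leq D$.

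If $\nu(B)\geq m+2$, then $B_1=B^\vee$ has $\nu(B_1)\leq m$. Choose $x\in B_1^m$ with $x^\perp\cap B_1^0=0$. As before $Q(x)\in\Spec(v_{B_1})\subset Q(D^m)$. The tuple $x$ is still primitive in $B_1\oplus A$, and $B_1\oplus A\sim D$. So $B_1\oplus A\leq D$, and $B$ is of type (b) by \eqref{partner}.
\end{proof}

\begin{proposition}\label{higherlevel}
Let $\fn\subset\fp$. Then $s_D$ generates under $\widetilde{K_0}$ the space $R_D^0$ of functions on $D^m$ which factor through $Q$. For every plus vector $v\in\cV$, there is a unique intertwining map $R_D^0\to\cV$ with $s_D\mapsto v$.
\end{proposition}
\begin{proof}
The block $d$ of an element of $K_0$ is invertible, so
\[
\widetilde{K_0}=\bu(\Sym_m(\fo))\,(\widetilde P\cap\widetilde{K_0}).
\]
Hence the subrepresentation of $\Omega_D\oplus\cV$ generated by $s_D\oplus v$ is spanned by its translates under the $\bu(b)$. Equivalently, it is spanned by the vectors $(s_D)_T\oplus v_T$ with $T\in Q(D^m)$. The $(s_D)_T$ form a basis of $R_D^0$. So this subrepresentation is the graph of the required map.
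\end{proof}

We define a representation $U$, a vector $u\in U$ and a subrepresentation $R\subset\Omega_D$ by
\[
(U,u,R)=\begin{cases}
\big(\bigoplus_{B\in\cB(D)}\sigma_B,\ \sum_{B\in\cB(D)}v_B,\ R_D\big)&\text{if }\fn=\fo,\\
(R_D^0,\ s_D,\ R_D^0)&\text{if }\fn\subset\fp.
\end{cases}
\]
In both cases $R$ is generated by $s_D$ under $\widetilde{K_0}$, and evaluation at $u$ is an isomorphism
\begin{equation}\label{universal}
\Hom_{\widetilde{K_0}}(U,\cV)\cong\cV^+.
\end{equation}
For $\fn=\fo$, it suffices to check this for irreducible $\cV$, where it follows from Lemma \ref{key} and Propositions \ref{RD}(1) and \ref{levelone}.

The representation $U$ is multiplicity free. For $\fn\subset\fp$ this is already true of its restriction to the $\bu(b)$. By \eqref{universal}, for each constituent $\tau$ of $U$ the space $\tau^+$ is spanned by one unit vector $u_\tau$. No other irreducible representation has a non-zero plus vector.

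\begin{definition}\label{defE}
For $g\in\widetilde{K_0}$, put
\[
E^+(g)=\sum_{\tau\subset U}\dim\tau\cdot(u_\tau,\tau(g)u_\tau).
\]
\end{definition}

Give $\widetilde{K_0}$ volume $1$. By Schur orthogonality, $E^+$ is an idempotent, and $v\mapsto\int E^+(g)\,gv\,dg$ projects every $\cV$ onto $\cV^+$.

\section{Automorphic forms}\label{sec:aut}
We return to the notations of the introduction. Let $\psi_1$ be the character of $\mathbb{A}/F$ which is $\mathbf{e}(x)$ at the real places. For each $\fp$ choose a generator $\boldsymbol\delta$ of $\fd_\fp$. Conjugation by $\mathrm{diag}(\boldsymbol\delta I_m,I_m)$ identifies $\Gamma[\fd_\fp^{-1},\fn_\fp\fd_\fp]$ with $K_0$. We apply the local theory with $\psi(x)=\psi_{1,\fp}(-x/\boldsymbol\delta)$ and with the parity of $r$.

Let $\bK$ be the inverse image of $\prod_\fp\Gamma[\fd_\fp^{-1},\fn_\fp\fd_\fp]$ in $\widetilde{Sp_m(\mathbb{A}_f)}$. Tensor products over $\fp$ give representations $\Omega_D$, $R$ and $U$ of $\bK$, and vectors $s_D$ and $u$. Almost all factors are one-dimensional.

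Let $\cM$ be the space of holomorphic modular forms of weight $\kappa\otimes\det^{-r/2}$ for all congruence subgroups, with the theta multiplier if $r$ is odd. We use two standard facts; see \cite{We}, \cite{Ik} and \cite[\S\S6, 8]{Su}. First, $\widetilde{Sp_m(\mathbb{A}_f)}$ acts smoothly on $\cM$ by right translation $\rho$. The element $\bu(b)$ at $\fp$ multiplies the coefficient $c(T)$ by $\psi(-\tr(Tb))$. Second, the $\theta_\lambda$ transform under right translation by $\bK$ as the $\delta_\lambda$ do in $\overline{\Omega_D}$. We let $g\in\bK$ act on $\cM$ by $\xi(\det d)\rho(g)$.

\begin{proposition}\label{dictionary}
Attaching to $G$ the map $\delta_\lambda\mapsto G_\lambda$ gives
\[
J_\kappa(L)\cong\Hom_{\bK}(\Omega_D,\cM),
\]
and $\cZ$ becomes evaluation at $s_D$. The space $M_\kappa^+(L)$ consists of the elements of $\cM$ which are plus vectors at every $\fp$.
\end{proposition}
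\begin{proof}
By strong approximation, the second transformation law of $G$ says that $\sum G_\lambda\otimes\delta_\lambda\in\cM\otimes\overline{\Omega_D}$ is $\bK$-invariant. This is the first assertion. In the same way, $h\in M_\kappa(L)$ means that $h$ transforms like $s_D$ under the cover of each $\Gamma[\fl_\fp\fd_\fp^{-1},\fn_\fp\fd_\fp]$. That cover is generated by $\widetilde P\cap\widetilde{K_0}$ and $\bu(\Sym_m(\fl_\fp))$, and the latter group fixes every vector with spectrum in $Q(D_\fp^m)$. Finally, the spectrum of $h$ at $\fp$ is the set of classes of $-T$ with $c(T)\neq0$, and $Q(D^m)=\prod_\fp Q(D_\fp^m)$.
\end{proof}

The cusp forms are a subrepresentation of $\cM$, and $G$ is cuspidal if and only if all $G_\lambda$ are. So everything below applies also to cusp forms. The next lemma is needed only for the necessity of the conditions in Theorem \ref{thm3}.

\begin{lemma}\label{poincare}
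Let $\tau$ be an irreducible constituent of $\Omega_D$ or of $U$. There is a sign $\epsilon$ such that, whenever $\kappa(-1)=\epsilon$, the representation $\tau$ occurs in the cuspidal part of $\cM$ for the weight $\kappa\otimes\det^{2j}$ and all large $j$. If $\tau\subset U$, then $\epsilon=\xi(-1)^m$.
\end{lemma}
\begin{proof}
The elements of $\Hom_{\bK}(\tau,\cM)$ are the modular forms on $\Gamma[\fd^{-1},\fn\fd]$ with values in $\Hom(\tau,W_\kappa)$ and a unitary multiplier system. At $\gamma=-1$, the factor of automorphy is $\epsilon\kappa(-1)$, where the sign $\epsilon$ is determined by the central character of $\tau$. If $\tau\subset U$, this central character is the one occurring in $M_\kappa(L)$, so $\epsilon=\xi(-1)^m$.

Assume $\kappa(-1)=\epsilon$. Choose a point $z_0$ with stabilizer $\{\pm1\}$ and a vector $y\neq0$. For large $j$, the Poincar\'e series of the function
\[
\big(\det(z_0-\overline{z_0})/\det(z-\overline{z_0})\big)^{2j}y,
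\]
for the factor of automorphy multiplied by $\det(cz+d)^{2j}$, converges absolutely to a cusp form \cite{Go}. At $z_0$, its $\gamma$-th term is $t_\gamma^{2j}$ times a vector independent of $j$, where $|t_\gamma|<1$ unless $\gamma z_0=z_0$. By dominated convergence, its value at $z_0$ tends to $2y\neq0$.
\end{proof}

Both signs of $\kappa(-1)$ occur, for the trivial representation and for the standard representation of one factor.

\section{The plus space}\label{sec:plus}
The actions at different primes commute. So Proposition \ref{dictionary} and \eqref{universal} show that evaluation at $u$ is an isomorphism
\begin{equation}\label{global}
\Hom_{\bK}(U,\cM)\cong M_\kappa^+(L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The operator $E^+$ is the product of the commuting local projections given by Definition \ref{defE}. It projects $\cM$ onto the vectors which are plus vectors at every prime. By Proposition \ref{dictionary}, these form the subspace $M_\kappa^+(L)$ of $M_\kappa(L)$.
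\end{proof}

\section{Relations to the Jacobi forms}\label{sec:jac}
We first construct $L_B$. The lattice $(E_8\otimes\fo)^m$ is split unimodular at every prime. So it has a sublattice $X$ whose discriminant module is the sum of the $H_\fp^m$ over the primes with $D_\fp\neq0$. Every $B\in\cB$ is a reduction of $D\oplus D_X$. Hence $B=D_{L_B}$ for an overlattice $L_B$ of $L\oplus X$. Proposition \ref{dictionary} gives
\[
J_{\kappa\otimes\det^{4m}}(L_B)\cong\Hom_{\bK}(\Omega_B,\cM),
\]
with the same space $\cM$ as for $L$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $U=\bigoplus_{B\in\cB}U_B$, where
\[
U_B=\bigotimes_{\fp\nmid\fn}\sigma_{B_\fp}\otimes\bigotimes_{\fp\mid\fn}R^0_{D_\fp}\subset\Omega_B.
\]
The conditions defining $J^{\new}_\kappa(B)$ say that the homomorphism attached to $G$ vanishes on $U_B^\perp$. Thus $J_\kappa^{\new}(B)\cong\Hom_{\bK}(U_B,\cM)$. The projection of $s_B$ to $U_B$ is the $B$-component of $u$. So (1) follows from \eqref{global}.

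The special forms correspond to the homomorphisms which factor through the orthogonal projection onto
\[
\Omega_D^{\mathrm{sp}}=\bigotimes_{\fp\nmid\fn}\Omega_{D_\fp}\otimes\bigotimes_{\fp\mid\fn}R^0_{D_\fp}\supset R.
\]
Hence the image of all forms, and also that of the special forms, is the set of values at $s_D$ of homomorphisms $R\to\cM$. By Proposition \ref{RD}(2), $R$ is the sum of the $U_B$ with $B\leq D$, and $s_D$ corresponds to the sum of these components of $u$. This proves (2).

A special form lies in the kernel of $\cZ$ if and only if its homomorphism vanishes on $R$. By Proposition \ref{RD}(3), $R$ is the kernel of the map
\[
\Omega_D^{\mathrm{sp}}\longrightarrow\bigoplus_{\pi,\pi'}\Omega_B^{\mathrm{sp}}
\]
with components $\pi_*-\pi'_*$. Here $\pi,\pi'$ run over the pairs of reductions of $D$ with a common target $B$ which are the identity at the primes dividing $\fn$. By semisimplicity, the homomorphisms vanishing on $R$ are the sums of maps $\beta\circ(\pi_*-\pi'_*)$ with $\beta\in\Hom_{\bK}(\Omega_B^{\mathrm{sp}},\cM)$. Let $L_1/L$ and $L_2/L$ be the kernels of $\pi$ and $\pi'$, and let $\alpha$ be the isometry $D_{L_1}\cong B\cong D_{L_2}$. Then $\beta\circ\pi_*$ is a special form $G\in J_\kappa(L_1)$, and $\beta\circ\pi'_*$ is $W_\alpha G$. Conversely every $G-W_\alpha G$ is killed by $\cZ$, since $[L_1:L]=[L_2:L]$. This proves (3).
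\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{exchange}, condition \eqref{star} holds at all $\fp\nmid\fn$ if and only if $B\leq D$ for all $B\in\cB$. In that case $\cZ$ is surjective by Theorem \ref{thm2}. Otherwise take $B\in\cB$ with $B\not\leq D$. By Lemma \ref{poincare}, applied to a constituent of $U_B$, its summand is non-zero in the stated weights. This proves (1).

If $R=\Omega_D$, then $\cZ$ is injective. If not, Lemma \ref{poincare} applied to a constituent of $R^\perp$ gives a non-zero kernel for some $\kappa$. So $\cZ$ is injective for all $\kappa$ if and only if $R_\fp=\Omega_{D_\fp}$ for all $\fp$.

Suppose that $R_\fp=\Omega_{D_\fp}$. Each $\pi_*$ is surjective, so $s_B$ generates $\Omega_B$ for every $B\leq D_\fp$. Since $O(B)$ fixes $s_B$, we get $O(B)=1$. By Lemma \ref{rigid}, $D_\fp$ is zero, or $\fp\mid2$ and $D_\fp$ is in the list \eqref{list}. If $\fp\mid\fn$, then $Q$ must moreover be injective on $D_\fp^m$, which excludes the second module.

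Conversely, for the modules in \eqref{list}, a reduction is determined by its target. So $R_\fp=\Omega_{D_\fp}$ for $\fp\nmid\fn$, by Proposition \ref{RD}(3). For $\fp\mid\fn$ and the first module, the same equality follows from the injectivity of $Q$. Finally, neither module has $A$ as a subquotient: the first is cyclic, and the second has order $q^2$ and is not anisotropic. So $\cZ$ is also surjective, by (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Subquotients of $D$ are cyclic, so \eqref{star} holds. Hence evaluation at $s_D$ maps $\Hom_{\bK}(R,\cM)$ isomorphically onto $M_\kappa^+(L)$. Two reductions of $D_\fp$ with the same target have kernels of the same order, hence the same kernel. By the remark after \eqref{cyclic}, they differ by $\pm1$. So for $\fp\nmid\fn$, Proposition \ref{RD}(3) shows that $R_\fp$ consists of all even functions, that is, of all $O(D_\fp)$-invariants. For $\fp\mid\fn$, the space $R_\fp=R^0_{D_\fp}$ is fixed pointwise by $O(D_\fp)$. Therefore $\Hom_{\bK}(R,\cM)$ is the space of special $O(D)$-invariant Jacobi forms.
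\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} H. Boylan, \emph{Jacobi forms, finite quadratic modules and Weil representations over number fields}, Lecture Notes in Math. 2130, Springer, 2015.
\bibitem{BB} J. H. Bruinier and M. Bundschuh, On Borcherds products associated with lattices of prime discriminant, Ramanujan J. 7 (2003), 49--61.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.
\bibitem{Go} R. Godement, S\'erie de Poincar\'e et Spitzenformen, S\'eminaire H. Cartan 10 (1957/58), expos\'e 10.
\bibitem{HI} K. Hiraga and T. Ikeda, On the Kohnen plus space for Hilbert modular forms of half-integral weight I, Compos. Math. 149 (2013), 1963--2010.
\bibitem{Ib1} T. Ibukiyama, On Jacobi forms and Siegel modular forms of half integral weights, Comment. Math. Univ. St. Pauli 41 (1992), 109--124.
\bibitem{Ib2} T. Ibukiyama, Jacobi forms and Siegel modular forms of half-integral weight for higher levels, arXiv:2612.12614.
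\bibitem{Ik} T. Ikeda, On the theory of Jacobi forms and Fourier-Jacobi coefficients of Eisenstein series, J. Math. Kyoto Univ. 34 (1994), 615--636.
\bibitem{Ko} W. Kohnen, Modular forms of half-integral weight on $\Gamma_0(4)$, Math. Ann. 248 (1980), 249--266.
\bibitem{KR} S. Kudla and S. Rallis, Ramified degenerate principal series representations for $Sp(n)$, Israel J. Math. 78 (1992), 209--256.
\bibitem{Mu} M. K.-H. M\"uller, Modular forms for the Weil representation induced from isotropic subgroups, arXiv:2312.01443.
\bibitem{NRS} G. Nebe, E. M. Rains and N. J. A. Sloane, \emph{Self-dual codes and invariant theory}, Springer, 2006.
\bibitem{Sch} N. R. Scheithauer, Some constructions of modular forms for the Weil representation of $SL_2(\mathbb{Z})$, Nagoya Math. J. 220 (2015), 1--43.
\bibitem{Sk} N.-P. Skoruppa, Jacobi forms of critical weight and Weil representations, arXiv:0707.0718.
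\bibitem{Su} R.-H. Su, The Kohnen plus space for Hilbert-Siegel modular forms, arXiv:1507.08904.
\bibitem{SZ} B. Sun and C.-B. Zhu, Conservation relations for local theta correspondence, J. Amer. Math. Soc. 28 (2015), 939--983.
\bibitem{We} A. Weil, Sur certains groupes d'op\'erateurs unitaires, Acta Math. 111 (1964), 143--211.
\bibitem{Ya} S. Yamana, Jacobi forms of degree one, arXiv:0802.2139.
\bibitem{Zh} Y. Zhang, An isomorphism between scalar-valued modular forms and modular forms for Weil representations, arXiv:1307.4390.
\end{thebibliography}

\end{document}
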